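# On the Complexity of the Emptiness Problem for Quantum Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure-once quantum finite automaton accepts a word if the probability it assigns to that word exceeds a given threshold. Emptiness of the accepted language has been known to be decidable for two decades, but its complexity has remained open. We prove that the problem is complete for the universal theory of the reals, and hence lies in PSPACE, for arbitrary algebraic amplitudes. Deciding whether a threshold is isolated is complete for the same class, and the shortest accepted word has doubly exponential length in the worst case. The upper bounds rest on an existential formula of polynomial size that defines the closure of a finitely generated group of unitary matrices.

## 1 Introduction

A *measure-once quantum finite automaton* [23] consists of a unitary matrix $U_a\in\mathbb C^{d\times d}$ for each letter $a$ of a finite alphabet $\Sigma$, a unit vector $s\in\mathbb C^d$, and an orthogonal projection $P$. It assigns to the word $w=a_1\cdots a_n$ the probability
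$$\operatorname{Val}(w)=\|P\,U_{a_n}\cdots U_{a_1}s\|^2 .$$
These automata model a quantum system of finite dimension which is driven by classical instructions and observed once, at the end.

The basic verification question is whether some word has value above a threshold $\lambda$. For probabilistic automata this is undecidable, even in fixed dimension [5]. For quantum automata, Blondel, Jeandel, Koiran, and Portier [6] showed that the existence of a word with $\operatorname{Val}(w)\ge\lambda$ is undecidable, whereas the existence of a word with $\operatorname{Val}(w)>\lambda$ is decidable. The strict problem depends only on the closure of the group generated by the matrices $U_a$, and this closure is an algebraic set. Their algorithm terminates by Noetherianity, and they left the complexity of the problem open.

Derksen, Jeandel, and Koiran [14] showed how to compute equations for the closure, which also decides whether a threshold is isolated. Nosan, Pouly, Schmitz, Shirmohammadi, and Worrell [24] gave the first elementary bound for this computation. In the corrected version of their paper the bound for rational orthogonal matrices is sevenfold exponential, and we know of no better published bound for emptiness. For a single rational matrix, polynomial space suffices [1].

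In this paper we determine the complexity exactly. Our starting point is the work of D'Costa, Lefaucheux, Neumann, Ouaknine, and Worrell [12] on the escape of a linear dynamical system from a compact semialgebraic set. They observe that a quantifier over the powers of a matrix can be traded for a block of real quantifiers, and conversely. In one direction, the theorems of Kronecker and Masser describe the closure of the powers by a short formula. In the other, independent rational rotations sweep out a cube, a device that goes back to Ouaknine and Worrell [25].

We extend this correspondence from the powers of one matrix to arbitrary words in several non-commuting unitary matrices. We never compute equations for the closure. Instead we show that membership in it has short real certificates.

### 1.1 Overview

The *Emptiness Problem* is the following.

*Given as input*

- unitary matrices $U_a\in\mathbb C^{d\times d}$, for $a$ in a non-empty finite alphabet $\Sigma$,
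- a unit vector $s\in\mathbb C^d$ and an orthogonal projection $P\in\mathbb C^{d\times d}$,
- a rational threshold $\lambda$,

*decide whether $\operatorname{Val}(w)\le\lambda$ for all $w\in\Sigma^*$.*

The real and imaginary parts of all entries are algebraic numbers. Each is encoded separately, by the coefficient list of its minimal polynomial and a rational isolating interval, so together they may generate a number field of exponential degree. We write $\sigma$ for the length of the input, and $\mathrm{poly}$ for a fixed polynomial in $\sigma$ which may change from one occurrence to the next.

Let $\exists\mathbb R$ be the class of problems that reduce in polynomial time to the existential theory of the reals, and let $\forall\mathbb R$ be the class of their complements. Our main result is:

**Theorem 1.** *The Emptiness Problem is $\forall\mathbb R$-complete. It is $\forall\mathbb R$-hard already for automata with one letter and rational entries.*

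In particular the problem lies in PSPACE [9]. A recent preprint [22], which we do not use, would place it in the counting hierarchy.

The threshold $\lambda$ is *isolated* if $\inf_w|\operatorname{Val}(w)-\lambda|>0$. The same methods yield two further results.

**Theorem 2.** *Deciding whether a given threshold is isolated for a given automaton is $\forall\mathbb R$-complete.*

**Theorem 3.** *If some word has value greater than $\lambda$, then so does a word of length at most $2^{2^{\mathrm{poly}}}$. Conversely, there are instances of size polynomial in $N$, with one letter and rational entries, for which such words exist and all of them have length $2^{\Omega(2^N)}$.*

The lower bounds adapt the rotations of [12, 25]. The upper bounds concern the closure $G$ of the generated group, and are obtained in three steps.

First, we show how a verifier with exact real arithmetic can certify the multiplicative relations between the eigenvalues of a unitary matrix, up to finite index. The difficulty is to certify that no relation has been missed. Algorithms for explicitly given numbers [10, 18] do not apply, because our matrices will have entries of exponential bitsize. We use instead a multiplicative form of the decomposition of Frank and Tardos [17].

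Secondly, we show that matrices computed by straight-line programs of polynomial length meet every component of $G$, and that the closures of their powers account for the whole Lie algebra of $G$. This is a quantitative counterpart of the search for elements of infinite order in [14]. It uses the doubling argument of Babai and Szemerédi [2].

Finally, we write every element of the identity component as a product of $d$ elements of circle subgroups with exponentially bounded weights. Such elements can be checked by repeated squaring.

## 2 Preliminaries

### 2.1 The existential theory of the reals

Formulas are over the signature $\langle\mathbb Z,+,\times,<,\le\rangle$, with constants in binary, and are interpreted in $\mathbb R$. A complex number is a pair of real variables, and moduli are compared through their squares.

We describe existential formulas by *verifiers*. A verifier receives a binary input and a real vector $X$. It guesses polynomially many bits and real numbers, and performs polynomially many arithmetic operations and sign tests. From the binary input one can compute in polynomial time an existential formula that defines the set of $X$ accepted for some guess [7, 16]. The guessed numbers are among the quantified variables of this formula.

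A verifier can obtain an encoded algebraic number by guessing it and testing it against its polynomial and interval. It can therefore check that an instance is well formed. It can also raise a complex number to an exponent given in binary.

The following result is proved in Section 3.

**Theorem 4.** *Given unitary matrices $U_a\in\mathbb C^{d\times d}$, $a\in\Sigma$, with algebraic entries, one can compute in polynomial time an existential formula $\gamma(X)$ that defines the Euclidean closure of the set of all finite products of the $U_a$.*

### 2.2 Mathematical tools

We need two bounds from real algebraic geometry. The first is due to Vorobjov [28]; see also [4]. The second follows from the first by singly exponential quantifier elimination, as shown in [12, Section 3].

**Theorem 5.** *There is an integer constant $\beta$ such that the following hold for all $\mu\geq2$.*

1. *A satisfiable quantifier-free formula of size $\mu$ has a solution whose coordinates have absolute value at most $2^{2^{\mu^\beta}}$.*
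2. *If an integer polynomial of size $\mu$ is positive on $[-1,1]^n$, then its minimum there is at least $2^{-2^{\mu^\beta}}$.*

Let $\mathbb T$ be the complex unit circle. Vectors in $\mathbb T^d$ are multiplied, and raised to integer powers, coordinatewise. For $b\in\mathbb Z^d$, $\alpha\in\mathbb T^d$, and $\zeta\in\mathbb T$ we write
$$\alpha^b=\prod_j\alpha_j^{b_j}\in\mathbb T,\qquad \zeta^b=(\zeta^{b_1},\dots,\zeta^{b_d})\in\mathbb T^d .$$
The lattice of *relations* of $\alpha$ is $L(\alpha)=\{b\in\mathbb Z^d\mid\alpha^b=1\}$.

**Theorem 6** (Kronecker; see [12, Section 2.2])**.** *The closure of $\{\alpha^k\mid k\in\mathbb N\}$ is the group $\{z\in\mathbb T^d\mid z^b=1\text{ for all }b\in L(\alpha)\}$.*

For a unitary matrix $h$, let $S(h)$ be the closure of $\{h^k\mid k\in\mathbb N\}$, and let $\mathfrak s(h)$ be the Lie algebra of this group. If $h=Q\operatorname{diag}(\alpha)Q^*$ with $Q$ unitary, Theorem 6 gives
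$$\mathfrak s(h)=\{Q\operatorname{diag}(i\theta)Q^*\mid\theta\in\mathbb R^d,\ \theta\perp L(\alpha)\}.\tag{1}$$
The character group of $S(h)$ is $\mathbb Z^d/L(\alpha)$, which is isomorphic to the multiplicative group generated by the $\alpha_j$. The number of components of $S(h)$ is therefore the number of roots of unity in the latter group.

The first part of the next theorem is Masser's bound [21], combined with Dobrowolski's lower bound on heights [15]. The second is a weak form of the theorem of Baker and Wüstholz [3], and is needed only for Theorem 3.

**Theorem 7.** *There is an integer constant $c$ with the following property. Let the coordinates of $\alpha\in\mathbb T^d$ lie in a number field of degree at most $\Delta\ge2$ and have absolute logarithmic height at most $H\ge1$. Put $M=(d\Delta H)^{cd}$.*

1. *The lattice $L(\alpha)$ is generated by vectors $b$ with $\|b\|_1\le M$.*
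2. *If $b\in\mathbb Z^d\setminus L(\alpha)$ and $\|b\|_\infty\le n$, where $n\ge2$, then $|\alpha^b-1|\ge n^{-M}$.*

We also use Dirichlet's theorem: for $\theta\in\mathbb R^d$ and an integer $E\ge1$ there are an integer $1\le q\le E^d$ and a vector $v\in\mathbb Z^d$ with $\|q\theta-v\|_\infty\le1/E$.

Finally, we recall some facts on compact groups [8]. A closed subgroup $G$ of the unitary group is a Lie group, and its identity component $G^\circ$ is open and of finite index. Its Lie algebra $\mathfrak g$ consists of skew-Hermitian matrices and carries the conjugation-invariant inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^*Y)$. Every element of $G^\circ$ lies in a maximal torus. Every element of $\mathfrak g$ is $G^\circ$-conjugate to an element of the Lie algebra of any given maximal torus. The commutator subgroup of $G^\circ$ is closed, and the quotient by it is a torus with Lie algebra $\mathfrak g/[\mathfrak g,\mathfrak g]$.

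**Theorem 8.**

1. (Lee [20]) *A compact Lie group $G$ has a finite subgroup $F$ with $G=FG^\circ$.*
2. (Jordan, with Schur's bound; see [11, §36]) *A finite group of unitary $d\times d$ matrices has an abelian subgroup of index at most $J(d)=(\sqrt{8d}+1)^{2d^2}$.*

Throughout, $\|\cdot\|$ applied to a matrix denotes the operator norm.

## 3 Proof of Theorem 4

Let $\Gamma$ be the group generated by the $U_a$, let $G$ be its closure, and let $\mathfrak g$ be the Lie algebra of $G$. Since $U_a^{-1}\in S(U_a)$, the group $G$ is also the closure of the set of products of the $U_a$.

A *program* is a sequence of matrices, each a product of two operands. An operand is the identity, some $U_a$, an earlier term, or the inverse of one of these. Let $\Gamma_\ell$ be the set of matrices that occur in programs of length at most $\ell$. An element of $\Gamma_\ell$ is a product of at most $2^\ell$ matrices $U_a^{\pm1}$. Put
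$$\Delta=2^{\sigma+1}d!\qquad\text{and}\qquad\omega=2\Delta^2 .$$
Both numbers have polynomial bitsize.

**Lemma 9.** *The eigenvalues of any $h\in\Gamma$ lie in a common number field of degree at most $\Delta$, which contains at most $\omega$ roots of unity. If $h\in\Gamma_\ell$, they have logarithmic height at most $2^\ell(3\sigma+2)$.*

*Proof.* Let $K$ be generated by $i$ and the real and imaginary parts of the entries of the $U_a$. The degrees of these parts sum to at most $\sigma$, so $[K:\mathbb Q]\le2^{\sigma+1}$. The characteristic polynomial of $h$ splits over an extension of $K$ of degree at most $d!$. The roots of unity in that extension form a cyclic group. If its order is $m$, then Euler's function satisfies $\sqrt{m/2}\le\varphi(m)\le\Delta$, so $m\le\omega$.

Let $e\le2^\sigma$ be the absolute value of the product of the leading coefficients of the minimal polynomials in the input. The entries of $eU_a^{\pm1}$ are algebraic integers. By Cauchy's bound, all conjugates of the entries of $U_a^{\pm1}$ have modulus at most $2^{\sigma+2}$.

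Let $\xi$ be an eigenvalue of $h\in\Gamma_\ell$. Then $e^{2^\ell}\xi$ is an algebraic integer. Every conjugate of $\xi$ is an eigenvalue of a Galois conjugate of $h$, so it has modulus at most $(d\,2^{\sigma+2})^{2^\ell}$. Hence the height of $\xi$ is at most $2^\ell\log(e\,d\,2^{\sigma+2})\le2^\ell(3\sigma+2)$. ∎

### 3.1 Showing that relations can be certified

Let $\alpha\in\mathbb T^d$ and let $M\ge1$ be an integer. An *$M$-certificate* for $\alpha$ consists of an integer $k\ge1$, vectors $v_1,\dots,v_r\in\mathbb Z^d$ with $0\le r\le d$, and numbers $\zeta_1,\dots,\zeta_r\in\mathbb T$, subject to the following conditions. Put
$$\mu_0=\alpha^k,\qquad\mu_j=\mu_{j-1}\,\zeta_j^{-v_j}.$$
We require that $\mu_r=\mathbf 1=(1,\dots,1)$, and that for $j=1,\dots,r$
$$M\,\|v_j\|_\infty\,|\zeta_j-1|\le1,\tag{2}$$
$$M\,\|\mu_j-\mathbf 1\|_\infty<|\zeta_j-1| .\tag{3}$$
Thus a certificate splits $\alpha^k$ into rotations whose angles lie on well-separated scales. The angles may be extremely small. This does no harm, since the $\zeta_j$ will be guessed as real data and only $k$ and the $v_j$ are written in binary.

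**Lemma 10.** *Suppose that $L(\alpha)$ is generated by vectors $b$ with $\|b\|_1\le M$. Then the vectors $v_1,\dots,v_r$ of any $M$-certificate for $\alpha$ span the orthogonal complement of $L(\alpha)$ in $\mathbb R^d$.*

*Proof.* Let $b\in L(\alpha)$ with $\|b\|_1\le M$. Then $\mu_0^b=1$. Assume inductively that $\mu_{j-1}^b=1$, and put $m=b\cdot v_j$. Then $\zeta_j^m=\mu_j^{-b}$, so by (3)
$$|\zeta_j^m-1|\le\|b\|_1\,\|\mu_j-\mathbf 1\|_\infty<|\zeta_j-1| .$$
Write $\zeta_j=e^{it}$ with $|t|\le\pi$, so that $|t|\le\frac\pi2|\zeta_j-1|$. By (2) we have $|mt|\le\pi/2$. If $m\ne0$, then $|t|\le|mt|\le\pi/2$, whence $|\zeta_j^m-1|\ge|\zeta_j-1|$, a contradiction. So $m=0$ and $\mu_j^b=1$. It follows that every $v_j$ is orthogonal to $L(\alpha)$.

Conversely, let $b\in\mathbb Z^d$ be orthogonal to all the $v_j$. Since $\alpha^k=\prod_j\zeta_j^{v_j}$, we have $kb\in L(\alpha)$. The orthogonal complement of the $v_j$ is spanned by integer vectors, so it lies in the real span of $L(\alpha)$. ∎

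The construction in the next proof is that of Frank and Tardos [17], applied to the arguments of $\alpha^k$.

**Lemma 11.** *Every $\alpha\in\mathbb T^d$ has an $M$-certificate in which $k$ and all $\|v_j\|_\infty$ are at most $(7M)^d$.*

*Proof.* By Dirichlet's theorem there is $1\le k\le(7M)^d$ such that $\alpha^k$ has a vector of arguments $\theta_0$ with $\|\theta_0\|_\infty\le2\pi/(7M)<1/M$.

Suppose that $\theta_{j-1}\neq0$ has been defined, and let $\rho=\|\theta_{j-1}\|_\infty$. Choose $1\le q\le(2M)^d$ and $v_j\in\mathbb Z^d$ with
$$\|q\,\theta_{j-1}/\rho-v_j\|_\infty\le\frac1{2M}.$$
Wherever $\theta_{j-1}/\rho$ has a coordinate $0$ or $\pm1$, this approximation is exact. Moreover $\|v_j\|_\infty=q$. Put
$$t_j=\rho/q,\qquad\zeta_j=e^{it_j},\qquad\theta_j=\theta_{j-1}-t_jv_j .$$
Then $\|\theta_j\|_\infty\le t_j/(2M)\le\rho$, and the support of $\theta_j$ is strictly smaller than that of $\theta_{j-1}$. So $\theta_r=0$ for some $r\le d$.

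By construction $\theta_j$ is a vector of arguments for $\mu_j$, so $\mu_r=\mathbf 1$. Condition (2) holds because $Mqt_j=M\rho\le1$. Condition (3) holds because $0<t_j\le1$ and
$$M\|\mu_j-\mathbf 1\|_\infty\le t_j/2<2t_j/\pi\le|\zeta_j-1| .\qquad∎$$

### 3.2 Showing that short programs suffice

We begin with the doubling argument of Babai and Szemerédi [2], in a form that applies to infinite groups.

**Lemma 12.** *Let $\phi$ be a group homomorphism with domain $\Gamma$, and let $n\in\mathbb N$. At least one of the following holds.*

1. *The group $\phi(\Gamma)$ is finite and equals $\phi(\Gamma_{(n+1)^2})$.*
2. *There is a set $C\subseteq\Gamma$ of $2^n$ elements, on which $\phi$ is injective, with $C^{-1}C\subseteq\Gamma_{(n+1)^2}$.*

*Proof.* We construct sets $C_j=\{z_1^{\epsilon_1}\cdots z_j^{\epsilon_j}\mid\epsilon\in\{0,1\}^j\}$ with $|\phi(C_j)|=2^j$, such that $z_1,\dots,z_j$ occur in a single program of length at most $j^2$. This implies $C_j^{-1}C_j\subseteq\Gamma_{(j+1)^2}$. We start from $C_0=\{I\}$.

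Let $j<n$. If $\phi(C_j^{-1}C_j)$ is closed under right multiplication by every $\phi(U_a^{\pm1})$, then it equals $\phi(\Gamma)$ and the first alternative holds. Otherwise there is $z_{j+1}=uU_a^{\pm1}$, with $u\in C_j^{-1}C_j$, whose image lies outside $\phi(C_j^{-1}C_j)$. Then $\phi(C_j)$ and $\phi(C_jz_{j+1})$ are disjoint, and computing $z_{j+1}$ takes at most $2j+1$ further steps. If the construction reaches $C_n$, the second alternative holds. ∎

**Lemma 13.** *The group $G$ has at most $J(d)\,\omega^d$ components.*

*Proof.* Each component is open in $G$, so it contains some $h\in\Gamma$. By Lemma 9, the group $S(h)$ has at most $\omega$ components, and $S(h)^\circ\subseteq G^\circ$. Hence every element of $G/G^\circ$ has order at most $\omega$.

By Theorem 8, there is a finite subgroup $F$ that maps onto $G/G^\circ$, and $F$ has an abelian subgroup $A$ of index at most $J(d)$. After diagonalisation $A$ is a finite subgroup of $\mathbb T^d$, so it is generated by $d$ elements. Its image in $G/G^\circ$ therefore has order at most $\omega^d$. ∎

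Let $n$ be the least integer with
$$2^n>\max\{J(d)\,\omega^d,\ (4d\omega)^{2d^2}\},$$
and put $\ell_0=2(n+1)^2+2$ and $\ell=\ell_0+2d^2$. These numbers are polynomial in $\sigma$.

**Proposition 14.** *The set $\Gamma_\ell$ meets every component of $G$, and*
$$\mathfrak g=\sum_{h\in\Gamma_\ell}\mathfrak s(h).$$

*Proof.* Apply Lemma 12 to the surjection $\Gamma\to G/G^\circ$. Lemma 13 excludes the second alternative, so $\Gamma_{(n+1)^2}$ meets every component. This proves the first claim. By Schreier's lemma, it also shows that $\Gamma\cap G^\circ$ is generated by a finite set $B\subseteq\Gamma_{\ell_0}$, consisting of matrices $tU_at'^{-1}$ with $t,t'\in\Gamma_{(n+1)^2}$.

For the second claim define
$$\mathfrak h_0=\sum_{h\in\Gamma_{\ell_0}}\mathfrak s(h),\qquad\mathfrak h_{j+1}=\mathfrak h_j+\sum_{a\in\Sigma}U_a\mathfrak h_jU_a^{-1}.$$
Since $\dim\mathfrak g\le d^2$, this chain of subspaces of $\mathfrak g$ is stationary from $\mathfrak h=\mathfrak h_{d^2}$ onwards. We have $U_a\mathfrak s(h)U_a^{-1}=\mathfrak s(U_ahU_a^{-1})$, and each conjugation costs two program steps. Thus $\mathfrak h\subseteq\sum_{h\in\Gamma_\ell}\mathfrak s(h)$, and it suffices to prove that $\mathfrak h=\mathfrak g$.

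The space $\mathfrak h$ is invariant under conjugation by $\Gamma$, and hence by $G$. The same holds for its orthogonal complement $\mathfrak q$ in $\mathfrak g$. Both are therefore ideals, and $[\mathfrak h,\mathfrak q]=0$. For $g\in G$, let $\phi(g)$ be the linear map that conjugation by $g$ induces on $\mathfrak q$. If $h\in\Gamma_{\ell_0}$, then $S(h)^\circ=\exp\mathfrak s(h)$ acts trivially on $\mathfrak q$, so $\phi(h)$ has finite order.

We claim that $\phi(\Gamma)$ is finite. Suppose not, and take the set $C$ from Lemma 12. The $2d^2$ real coordinates of a unitary matrix lie in $[-1,1]$. Divide this interval into $4d\omega$ equal parts. By the choice of $n$, two distinct elements $u,u'\in C$ lie in the same cell, so that $\|u-u'\|\le1/\omega$. The matrix $h=u^{-1}u'\in\Gamma_{\ell_0}$ then satisfies
$$\|h-I\|\le1/\omega\qquad\text{and}\qquad\phi(h)\ne\mathrm{id}.$$
As $\phi(h)$ has finite order, one of its eigenvalues is a root of unity $\zeta\ne1$. Every eigenvalue of $\phi(h)$ is a quotient of two eigenvalues of $h$. This has two consequences. First, $|\zeta-1|\le2/\omega$. Secondly, $\zeta$ has order at most $\omega$ by Lemma 9, so $|\zeta-1|\ge2\sin(\pi/\omega)\ge4/\omega$. This contradiction proves the claim.

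By continuity $\phi(G)$ is finite, so $G^\circ$ acts trivially on $\mathfrak q$. Hence $\mathfrak q$ is central, and $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]\subseteq\mathfrak h$.

It remains to show that $\mathfrak h$ maps onto $\mathfrak g/[\mathfrak g,\mathfrak g]$. This is the Lie algebra of the torus $T=G^\circ/[G^\circ,G^\circ]$. The images of the finitely many tori $S(h)^\circ$, for $h\in B$, generate a subtorus $T'$ of $T$. In $T/T'$ the elements of $B$ have finite order, so they generate a finite subgroup. That subgroup is dense, because $\Gamma\cap G^\circ$ is dense in $G^\circ$. Being finite and connected, $T/T'$ is trivial. Thus the spaces $\mathfrak s(h)\subseteq\mathfrak h$, for $h\in B$, span $\mathfrak g$ modulo $[\mathfrak g,\mathfrak g]$. ∎

### 3.3 Showing that $G$ is existentially definable

A verifier cannot evaluate the exponential of an arbitrary element of $\mathfrak g$, so we restrict it to special ones. Say that a matrix has *weight at most $W$* if it has the form $Y=Q\operatorname{diag}(iv)Q^*$, with $Q$ unitary, $v\in\mathbb Z^d$, and $\|v\|_\infty\le W$. In that case
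$$\exp(tY)=Q\operatorname{diag}(\zeta^v)Q^*,\qquad\zeta=e^{it}.\tag{4}$$
The next lemma can be deduced from Kostant's convexity theorem [19]. We give the short direct argument.

**Lemma 15.** *Suppose that $\mathfrak g$ is spanned by elements of weight at most $W$. Then every $g\in G^\circ$ is a product $\exp(t_1Z_1)\cdots\exp(t_dZ_d)$, where each $t_j$ is real and each $Z_j\in\mathfrak g$ has weight at most $W$.*

*Proof.* Let $T$ be a maximal torus containing $g$, with Lie algebra $\mathfrak t$. We have $T=\exp\mathfrak t$ and $\dim\mathfrak t\le d$, and $\mathfrak t$ is commutative. So it suffices to show that $\mathfrak t$ is spanned by its elements of weight at most $W$. Let $Z\in\mathfrak t$ be orthogonal to all of them, and let $Y\in\mathfrak g$ have weight at most $W$.

Choose a $G^\circ$-conjugate $Y'$ of $Y$ that maximises $\langle Y',Z\rangle$. Differentiation gives
$$0=\langle[X,Y'],Z\rangle=\langle X,[Y',Z]\rangle\quad\text{for all }X\in\mathfrak g ,$$
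so $[Y',Z]=0$. Thus $Y'$ lies in the Lie algebra of the centraliser of $Z$ in $G^\circ$, which is a compact group with maximal torus $T$. Conjugating within this centraliser, we move $Y'$ into $\mathfrak t$ without changing its weight or the value $\langle Y',Z\rangle$. That value is therefore $0$, and so $\langle Y,Z\rangle\le0$.

The same applies to $-Y$. Hence $Z$ is orthogonal to a spanning set of $\mathfrak g$, and $Z=0$. ∎

*Proof of Theorem 4.* Put
$$H=2^\ell(3\sigma+2),\qquad M=(d\Delta H)^{cd},\qquad W=(7M)^d .$$
These numbers have polynomial bitsize. On input $X$, the verifier obtains the entries of the $U_a$ and proceeds as follows.

1. It guesses and evaluates programs of length at most $\ell$ for matrices $h_0,h_1,\dots,h_{d^2}$.

2. For each $h\in\{h_1,\dots,h_{d^2}\}$ it guesses a unitary $Q$ and a vector $\alpha\in\mathbb T^d$, and checks that $h=Q\operatorname{diag}(\alpha)Q^*$. It guesses and checks an $M$-certificate for $\alpha$ whose integer data are bounded by $W$. For each vector $v$ of the certificate it records the matrix $Q\operatorname{diag}(iv)Q^*$. Let $Y_1,\dots,Y_p$, with $p\le d^3$, be all the recorded matrices.

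3. For $j=1,\dots,d$ it guesses real numbers $c_{j1},\dots,c_{jp}$, a unitary $Q_j$, a vector $v'_j\in\mathbb Z^d$ with $\|v'_j\|_\infty\le W$, and $\zeta'_j\in\mathbb T$. It checks that
$$\sum_{m=1}^pc_{jm}Y_m=Q_j\operatorname{diag}(iv'_j)Q_j^* .$$

4. It accepts if all checks succeed and
$$X=h_0\prod_{j=1}^dQ_j\operatorname{diag}\big((\zeta'_j)^{v'_j}\big)Q_j^* .$$

All powers are computed by repeated squaring, so the number of operations is polynomial.

By Lemma 9 and Theorem 7, every vector $\alpha$ that passes the first check of Step 2 satisfies the hypothesis of Lemma 10. By that lemma and (1), the matrices recorded for $h$ span $\mathfrak s(h)$, whichever valid certificate is guessed.

Suppose that the verifier accepts. Then all $Y_m$ lie in $\mathfrak g$, and so do the combinations formed in Step 3. By (4), every factor in Step 4 lies in $G$. Hence $X\in G$.

Conversely, let $X\in G$. By Proposition 14 we can choose $h_0\in\Gamma_\ell$ with $h_0^{-1}X\in G^\circ$, and $h_1,\dots,h_{d^2}\in\Gamma_\ell$ with $\sum_{j\ge1}\mathfrak s(h_j)=\mathfrak g$. Lemma 11 supplies the certificates for Step 2. The recorded matrices span $\mathfrak g$ and have weight at most $W$. Lemma 15, applied to $h_0^{-1}X$, together with (4) supplies guesses for which Steps 3 and 4 succeed.

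The verifier therefore accepts precisely the elements of $G$, and we let $\gamma$ be the associated formula. ∎

## 4 The complexity of deciding the Emptiness Problem

We treat hardness first. It relies on the following supply of independent rotations.

**Lemma 16** ([12, Section 4]; see also [25])**.** *Given $n$ in unary, one can compute in polynomial time numbers $\xi_1,\dots,\xi_n\in\mathbb T\cap\mathbb Q(i)$ with no non-trivial multiplicative relation. One may take $\xi_1=(3+4i)/5$.*

By Theorem 6, the points
$$x(k)=(\operatorname{Re}\xi_1^k,\dots,\operatorname{Re}\xi_n^k),\qquad k\in\mathbb N,$$
are dense in $[-1,1]^n$. We next make an automaton evaluate a polynomial at these points.

**Lemma 17.** *Given integer polynomials $p_0,\dots,p_{r-1}$ of degree at most two in $n$ variables, one can compute in polynomial time an automaton over $\{a\}$ with rational entries, and rationals $\lambda$ and $\kappa>0$, such that for all $k\in\mathbb N$*
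$$\operatorname{Val}(a^k)=\lambda+\kappa\Big(p_0(x(k))^2-\sum_{j=1}^{r-1}p_j(x(k))^2\Big).$$

*Proof.* By adding zero polynomials we may assume that $r$ is a perfect square. Let $R_j$ be the rational $2\times2$ rotation corresponding to $\xi_j$. Put
$$V=(1)\oplus R_1\oplus\dots\oplus R_n,\qquad u=(1,1,0,\dots,1,0)^{\mathsf T}\in\mathbb Q^{2n+1}.$$
The vector $z_k=(V\otimes V)^k(u\otimes u)$ has norm $n+1$. Its coordinates include all monomials of degree at most two in $x(k)$. So there are integer vectors $m_j$, independent of $k$, with $p_j(x(k))=m_j\cdot z_k$.

Let $B=1+\max_j\|m_j\|^2$. Every power of two is a sum of at most two squares. Using binary expansions, we can thus append $e=O(\log B)$ integer coordinates to each $m_j$ so as to obtain a vector $\hat m_j$ with $\|\hat m_j\|^2=B$. The matrix $\Pi_j=\hat m_j\hat m_j^{\mathsf T}/B$ is a rational orthogonal projection.

Let $U_a$ be the direct sum of $r$ copies of $(V\otimes V)\oplus I_e$. Let $s$ consist of $r$ copies of $(u\otimes u,0)$, divided by the integer $\sqrt r\,(n+1)$. Finally let
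$$P=\Pi_0\oplus(I-\Pi_1)\oplus\dots\oplus(I-\Pi_{r-1}).$$
Then
$$\operatorname{Val}(a^k)=\frac1{r(n+1)^2}\left(\frac{p_0(x(k))^2}{B}+\sum_{j=1}^{r-1}\Big((n+1)^2-\frac{p_j(x(k))^2}{B}\Big)\right).$$
The claim follows with $\lambda=(r-1)/r$ and $\kappa=1/(rB(n+1)^2)$. ∎

To express solvability of equations by a single strict inequality we use approximate repeated squaring. Arguments of this kind appear in [25, 27].

**Lemma 18.** *Let $F\ge0$ be a polynomial in $x\in[-1,1]^n$, and let $N\ge1$. For $y\in[-1,1]^N$ put*
$$F_N(x,y)=F(x)+(4y_1-1)^2+\sum_{j=1}^{N-1}(2y_{j+1}-y_j^2)^2-y_N^2 .$$
*If $F(x)=0$, then $F_N(x,y)<0$ for some $y$. If $F_N(x,y)<0$, then $F(x)<2^{-2^N}$.*

*Proof.* For the first claim take $y_1=1/4$ and $y_{j+1}=y_j^2/2$.

For the second, put $\tau=|y_N|$. Each non-negative summand of $F_N$ is less than $\tau^2$. If $\tau\le|y_{j+1}|$, then
$$2|y_{j+1}|\le y_j^2+\tau\le y_j^2+|y_{j+1}|,$$
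so $\tau\le|y_{j+1}|\le y_j^2\le|y_j|$. By downward induction these inequalities hold for all $j<N$, and $\tau\le|y_1|$. Now $4|y_1|\le1+\tau\le1+|y_1|$ gives $|y_1|\le1/3$. Hence $F(x)<\tau^2\le3^{-2^N}$. ∎

**Theorem 19.** *Emptiness and isolation of the threshold are both $\forall\mathbb R$-hard for automata with one letter and rational entries.*

*Proof.* It is $\exists\mathbb R$-complete to decide whether given integer polynomials $f_1,\dots,f_m$ of degree at most two have a common zero in $[-1,1]^n$; see [26]. Let $F=\sum_jf_j^2$, let $\mu$ be its size, and put $N=\mu^\beta$.

By Theorem 5 and Lemma 18, the polynomial $F$ has a zero in $[-1,1]^n$ if and only if $F_N$ is negative somewhere on $[-1,1]^{n+N}$. The polynomial $-F_N$ has the form required in Lemma 17, with $p_0=y_N$. By density, the resulting automaton assigns some word a value greater than $\lambda$ if and only if the $f_j$ have a common zero in the cube.

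For isolation, apply Lemma 17 with $p_0=0$ and $p_j=f_j$. Then $\operatorname{Val}(a^k)=\lambda-\kappa F(x(k))$. By density and compactness, $\lambda$ fails to be isolated if and only if $F$ has a zero in the cube. ∎

The matching upper bounds follow from Theorem 4.

**Theorem 20.** *Emptiness and isolation of the threshold both belong to $\forall\mathbb R$.*

*Proof.* The function $f(X)=\|PXs\|^2$ is continuous and $G$ is compact, so $f(G)$ is the closure of the set of values of words. Hence some word has value greater than $\lambda$ if and only if
$$\exists X.\ \big(\gamma(X)\land f(X)>\lambda\big),\tag{5}$$
and $\lambda$ fails to be isolated if and only if
$$\exists X.\ \big(\gamma(X)\land f(X)=\lambda\big).$$
The entries of $P$ and $s$ are introduced by further existential quantifiers. Both sentences are computable in polynomial time. ∎

Theorems 19 and 20 together prove Theorems 1 and 2. Theorem 3 is proved in Appendix A.

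The proof of Theorem 20 applies to any open condition on the values, and direct sums let us treat several automata at once. For example, it is $\forall\mathbb R$-complete to decide whether the languages of a given list of automata have empty intersection. The question whether an automaton has *some* isolated threshold in $(0,1)$, also raised in [6], is expressed by an $\exists\forall$-sentence of polynomial size and so lies in PSPACE. We do not determine its exact complexity.

## A Proof of Theorem 3

We keep the numbers $\ell$, $M$, and $W$ of Section 3. The first ingredient is a quantitative form of Kronecker's theorem, obtained by the classical averaging argument. Baker's theorem is used to similar effect in [13], to bound the escape time under a single matrix.

**Lemma 21.** *Let $h\in\Gamma_\ell$, let $g\in S(h)$, and let $0<\varepsilon\le1/2$. Then $\|h^k-g\|\le\varepsilon$ for some natural number $k\le(1/\varepsilon)^{2^{\mathrm{poly}}}$.*

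*Proof.* Write $h=Q\operatorname{diag}(\alpha)Q^*$ and $g=Q\operatorname{diag}(z)Q^*$. By Theorem 6 we have $z^b=1$ for all $b\in L(\alpha)$. Let $n=\lceil145d^2/\varepsilon^4\rceil$, and for $y\in\mathbb T^d$ consider
$$\Phi(y)=\prod_{j=1}^d\Big|\frac{1+y_j}2\Big|^{2n}=\sum_{\|b\|_\infty\le n}c_b\,y^b .$$
The coefficients $c_b$ are non-negative and sum to $1$, and
$$c_0=\Big(4^{-n}\tbinom{2n}n\Big)^d\ge(2n+1)^{-d}.$$
We have $|(1+y_j)/2|^2=1-|y_j-1|^2/4$. Moreover $n\varepsilon^2/4>3d\sqrt n\ge\ln2+d\ln(2n+1)$. Therefore
$$\|y-\mathbf 1\|_\infty>\varepsilon\quad\Longrightarrow\quad\Phi(y)\le e^{-n\varepsilon^2/4}<\tfrac12(2n+1)^{-d}.\tag{6}$$

Put $K=4(2n+1)^dn^M$, and average $\Phi(\alpha^kz^{-1})$ over $0\le k<K$. A term with $b\in L(\alpha)$ contributes exactly $c_b$. By Lemma 9 and Theorem 7, any other term contributes a number of modulus at most
$$\frac{2c_b}{K\,|\alpha^b-1|}\le\frac{2c_b\,n^M}{K}.$$
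The average is thus at least $c_0-2n^M/K\ge\frac12(2n+1)^{-d}$. By (6), some $k<K$ satisfies $\|\alpha^k-z\|_\infty\le\varepsilon$. Since $M\le2^{\mathrm{poly}}$, the bound on $k$ follows. ∎

*Proof of Theorem 3.* Call a number *moderate* if it is at most $2^{2^{\mathrm{poly}}}$.

Suppose that some word has value greater than $\lambda$. In (5), replace the inequality by $u>0\land u\,(f(X)-\lambda)=1$, where $u$ is a new variable. By Theorem 5, the resulting formula has a solution in which all variables, including the guesses of the verifier, are bounded by a moderate number $R\ge1$. We obtain a matrix $X$ with $f(X)\ge\lambda+1/R$ and
$$X=h_0\prod_{j=1}^d\exp\Big(t_j\sum_{m=1}^pc_{jm}Y_m\Big).$$
Here $h_0\in\Gamma_\ell$, $|t_j|\le\pi$, $|c_{jm}|\le R$, and $p\le d^3$. Each $Y_m$ has norm at most $W$ and lies in $\mathfrak s(h)$ for some $h\in\Gamma_\ell$.

Put $\varepsilon=1/(8R)$. We approximate $X$ in three stages, using the fact that errors in a product of unitary matrices at most add up.

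First, for skew-Hermitian matrices $A_1,\dots,A_p$ and $n\ge1$, the Lie–Trotter formula gives
$$\Big\|\exp\Big(\sum_mA_m\Big)-\Big(\prod_m\exp(A_m/n)\Big)^n\Big\|\le\frac1n\Big(\sum_m\|A_m\|\Big)^2 .$$
Take $n=\lceil d(\pi d^3RW)^2/\varepsilon\rceil$. Then $X$ is within $\varepsilon$ of a product of a moderate number $n_1$ of factors, each of which lies in $S(h)$ for some $h\in\Gamma_\ell$.

Secondly, by Lemma 21 we can replace each factor by a moderate power of the corresponding $h$, with error at most $\varepsilon/n_1$. The result is a product of a moderate number $n_2$ of matrices $U_a^{\pm1}$.

Finally, since $U_a^{-1}\in S(U_a)$, the same lemma replaces each inverse by a moderate non-negative power of $U_a$, with error at most $\varepsilon/n_2$.

We obtain a word $w$ of moderate length whose matrix is within $3\varepsilon$ of $X$. On unitary matrices $f$ is $2$-Lipschitz, so
$$\operatorname{Val}(w)\ge\lambda+1/R-6\varepsilon>\lambda .$$

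For the lower bound, take $F(x)=(1+x_1)^2$ in one variable, and apply Lemma 17 to $-F_N$. The resulting instance has size polynomial in $N$. Since $F(-1)=0$, Lemma 18 and density show that some word has value greater than $\lambda$. If $a^k$ is any such word, Lemma 18 gives
$$\tfrac14\,|\xi_1^k+1|^4=(1+\operatorname{Re}\xi_1^k)^2<2^{-2^N}.$$
The fixed number $\xi_1=(3+4i)/5$ is not a root of unity. Theorem 7, applied to $\alpha=(-1,\xi_1)$ and $b=(1,k)$, therefore yields $|\xi_1^k+1|\ge(k+2)^{-C}$ for an absolute constant $C$. Hence $4(k+2)^{4C}>2^{2^N}$, and so $k\ge2^{\Omega(2^N)}$. ∎
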